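\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[Diffused interfaces with a Sobolev advection term]{A short proof of the convergence of diffused interfaces with a Sobolev advection term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tonegawa and Tsukamoto proved that diffused interfaces with bounded energy and an advection field bounded in $W^{1,p}$, $p>n/2$, converge to an integral varifold whose mean curvature is the normal part of the limit field. We give a short, self-contained proof of their theorem. The discrepancy is controlled by an $L^q$ version of Modica's inequality, obtained by integration by parts. Integrality follows by counting transitions on a single line.
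\end{abstract}
\maketitle

\section{Introduction}

The van der Waals--Cahn--Hilliard model describes two phases in a domain $\Omega\subset\R^n$, $n\ge2$, by a function $u$ with energy
\[
E_\e(u)=\int_\Omega\Big(\frac{\e|\nabla u|^2}{2}+\frac{W(u)}{\e}\Big),
\]
where $W\geq0$ has wells at $\pm1$. For small $\e$ the energy concentrates in a thin layer, the diffused interface. One would like to know to what extent this layer behaves like a hypersurface.

For minimizers the question was answered by Modica \cite{M87} and Sternberg \cite{St}. Hutchinson and Tonegawa \cite{HT} showed that arbitrary critical points with bounded energy give rise to a stationary integral varifold. Integrality persists under suitable bounds on the chemical potential
\[
f:=-\e\Delta u+\frac{W'(u)}{\e},
\]
as was shown by Tonegawa \cite{T02,T05} and by R\"oger and Sch\"atzle \cite{RS}. Tonegawa and Tsukamoto \cite{TT} treated the advection term $f=\e v\cdot\nabla u$, with $v$ bounded in $W^{1,p}$ and $p>n/2$. Nguyen and Wang \cite{NW} later proved integrality under an integral bound on a diffuse mean curvature. To verify that bound for the advection term, they use the main density estimate of \cite{TT}.

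The purpose of this paper is to give a simpler proof of the main theorem of \cite{TT}, restated in full as Theorem \ref{main}. The original proof has two long parts. The first is the control of the discrepancy
\[
\xi:=\frac{\e|\nabla u|^2}{2}-\frac{W(u)}{\e},
\]
whose positive part obstructs the monotonicity formula. In \cite{TT}, a mollification of $u$ and a lemma from \cite{T05} give $\xi\le\e^{-\beta_1}$ for some $\beta_1<1$. This suffices only at very small radii, so a covering argument is needed at larger ones, and the density estimate splits into four ranges of radii. The second part is integrality, for which \cite{TT} refers to \cite{T02,T05}. That argument goes back to \cite{HT} and is also followed in \cite{NW}. It separates the layers by a multi-sheet monotonicity formula and compares each of them with the one-dimensional solution.

We replace the first part by the interior estimate
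\begin{equation}\label{intro}
\|\xi_+\|_{L^q(\tilde\Omega)}\le C\big(\|f\|_{L^q(\Omega)}+\e\big),\qquad 2\le q<\infty,\quad\tilde\Omega\subset\subset\Omega,
\end{equation}
which we prove by computing the divergence of one explicit vector field. With $q>n$, it gives a monotonicity formula that holds down to radius zero. The computation is an integral form of Modica's argument \cite{M85}, in the spirit of the integral Bernstein method of Lions \cite{Li}. Estimates for $\xi_+$ in $L^1$ were obtained by other means in \cite{Ch,RS,NW}, but we are not aware of an earlier appearance of \eqref{intro}.

For the second part, we show that after blow-up most normal lines carry nearly the average energy, and we count the transitions on one of them. The layers need not be separated. The tool is a weak form of Allard's strong constancy lemma \cite{A86}, which we prove by the singular integral argument used by De Philippis, De Rosa and Ghiraldin \cite{DDG}. Slicing by normal lines already occurs in \cite{HT}. The closest precedent is the work of De Rosa and Pigati \cite{DP}, who use it to prove integrality without a monotonicity formula for anisotropic critical points of bounded index.

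The other steps follow known lines and are proved here in full. The absorption of the advection term by a trace inequality and the identification of the mean curvature are taken from \cite{TT}. The passage from monotonicity to equipartition of energy comes from \cite{Il,HT}. No result about phase transitions is quoted in the proof.

Section 2 contains the assumptions and statements. In Section 3 we prove \eqref{intro} and the density estimates. Section 4 completes the proof of Theorem \ref{main}, and Section 5 records some further consequences of \eqref{intro}.

\section{Assumptions and main results}

Open and closed balls are written $U_r(x)$ and $B_r(x)$, and the center is omitted when it is the origin.

\subsection{Assumptions}
The potential $W\in C^3(\R;[0,\infty))$ satisfies the following, for some $\gamma\in(-1,1)$, $\alpha\in(0,1)$ and $\kappa>0$:
\begin{itemize}
\item[(a)] $W(\pm1)=W'(\pm1)=0$;
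\item[(b)] $W'>0$ on $(-1,\gamma)$ and $W'<0$ on $(\gamma,1)$;
\item[(c)] $W''(s)\ge\kappa$ for $|s|\ge\alpha$.
\end{itemize}
Consequently $W>0$ away from $\pm1$, $|\gamma|<\alpha$, and, by convexity,
\begin{equation}\label{convex}
(s\mp1)W'(s)\ge\max\{W(s),\kappa(s\mp1)^2\}\qquad\text{for }\pm s\ge\alpha.
\end{equation}

Let $\Omega\subset\R^n$ be a bounded domain, let $\frac n2<p<n$, and put
\[
q:=\frac{np}{n-p}>n,\qquad \beta:=2-\frac np=1-\frac nq\in(0,1),\qquad p^\sharp:=\frac{p(n-1)}{n-p}>n-1.
\]
We are given positive numbers $\e_i\to0$, vector fields $v_i\in W^{1,p}(\Omega;\R^n)$ and weak solutions $u_i\in W^{1,2}(\Omega)$ of
\begin{equation}\label{pde}
-\e_i\Delta u_i+\frac{W'(u_i)}{\e_i}=\e_iv_i\cdot\nabla u_i
\end{equation}
such that
\begin{equation}\label{bounds}
\|u_i\|_{L^\infty(\Omega)}\le c_0,\qquad E_{\e_i}(u_i)\le E_0,\qquad\|v_i\|_{L^q(\Omega)}+\|\nabla v_i\|_{L^p(\Omega)}\le\lambda_0.
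\end{equation}
We call $c_0,E_0,\lambda_0,n,p,W$ the \emph{data}. Define
\[
e_i:=\frac{\e_i|\nabla u_i|^2}{2}+\frac{W(u_i)}{\e_i},\qquad
\xi_i:=\frac{\e_i|\nabla u_i|^2}{2}-\frac{W(u_i)}{\e_i},\qquad w_i:=\Phi(u_i),
\]
where $\Phi(s):=\int_{-1}^s\sqrt{W/2}$. Since $|\nabla w_i|\le e_i/2$ and $\Phi$ is strictly increasing, $BV$ compactness gives a subsequence with $u_i\to u$ a.e. By Fatou's lemma $u=\pm1$ a.e., and $\{u=1\}$ has finite perimeter in $\Omega$. Its reduced boundary is denoted by $\partial^*\{u=1\}$ and its perimeter measure by $\|\partial^*\{u=1\}\|$.

A function in $W^{1,p}$ is always identified with its precise representative. As $p>1$, this is defined $\HH$-a.e.\ and is the $\HH$-a.e.\ limit of the mollifications \cite[Chapter 3]{Z}.

\subsection{The associated varifolds}
Our references for varifolds are \cite{A72,Si}. A varifold $V$ is a Radon measure on $\Omega\times{\bf G}(n,n-1)$, and its weight $\|V\|$ is its projection to $\Omega$. We identify a hyperplane $S$ with the orthogonal projection onto it and write $S^\perp=I-S$. The first variation is
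\[
\delta V(g)=\int\nabla g(x)\cdot S\,dV(x,S),\qquad g\in C^1_c(\Omega;\R^n).
\]
If $\delta V(g)=-\int H_V\cdot g\,d\|V\|$ for all $g$, then $H_V$ is the generalized mean curvature vector.

Let $\sigma:=\int_{-1}^1\sqrt{2W}$ and $\nu_i:=\nabla u_i/|\nabla u_i|$. We set
\[
\mu_i:=\sigma^{-1}e_i\,\mathcal L^n,\qquad
V_i(\psi):=\int_{\{\nabla u_i\ne0\}}\psi(x,I-\nu_i\otimes\nu_i)\,d\mu_i.
\]

\subsection{Main theorems}

\begin{theo}[{\cite[Theorem 2.1]{TT}}]\label{main}
Under the above assumptions, pass to a subsequence such that $v_i\to v$ weakly in $W^{1,p}$, $u_i\to u$ a.e., and $V_i\to V$ as varifolds. Write $\Gamma:=\spt\|V\|$.
\begin{enumerate}
\item For every $\phi\in C_c(\Omega)$,
\[
\frac\sigma2\|V\|(\phi)=\lim_{i\to\infty}\int\frac{\e_i|\nabla u_i|^2}{2}\phi=\lim_{i\to\infty}\int\frac{W(u_i)}{\e_i}\phi=\lim_{i\to\infty}\int|\nabla w_i|\phi.
\]
\item $\spt\|\partial^*\{u=1\}\|\subset\Gamma$, and $u_i\to\pm1$ locally uniformly in $\Omega\setminus\Gamma$.
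\item For every $0<b<1$, the sets $\{|u_i|\le1-b\}$ converge to $\Gamma$ in Hausdorff distance, locally in $\Omega$.
\item $V$ is integral. Its density $\theta$ is odd $\HH$-a.e.\ on $\partial^*\{u=1\}$ and even $\HH$-a.e.\ on $\Gamma\setminus\partial^*\{u=1\}$.
\item $H_V(x)=(T_x\Gamma)^\perp(v(x))$ for $\|V\|$-a.e.\ $x$.
\item For $\tilde\Omega\subset\subset\Omega$ there is $\lambda_1$, depending only on the data and $\dist(\tilde\Omega,\partial\Omega)$, such that
\[
\int_{\tilde\Omega}|H_V|^{p^\sharp}\,d\|V\|\le\int_{\tilde\Omega}|v|^{p^\sharp}\,d\|V\|\le\lambda_1.
\]
\end{enumerate}
\end{theo}

The main tool is the following estimate. In its statement and proof, $q$ is any exponent in $[2,\infty)$, and no energy bound is assumed.

\begin{theo}\label{disc}
Let $\e>0$ and $u\in W^{2,q}_{loc}(\Omega)$ with $|u|\le c_0$. Put $f=-\e\Delta u+W'(u)/\e$ and $\xi=\e|\nabla u|^2/2-W(u)/\e$. Then for every nonnegative $\phi\in C_c^\infty(\Omega)$,
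\[
\|\phi^2\xi_+\|_{L^q}\le C(q,c_0,W)\,\big\|\phi^2|f|+\e|\nabla\phi|^2\big\|_{L^q}.
\]
\end{theo}

\section{The estimates for the discrepancy and the density ratio}

If $(u,v,\e)$ solves \eqref{pde}, then so does
\begin{equation}\label{scale}
\big(u(x+r\,\cdot),\ rv(x+r\,\cdot),\ \e/r\big).
\end{equation}
This rescaling multiplies the energy by $r^{1-n}$ and both norms of $v$ in \eqref{bounds} by $r^\beta$. In this section we therefore drop the index $i$ and assume $\Omega=U_4$ and $\e\le1/2$. Constants $C$ depend only on the data.

\begin{lemm}\label{reg}
We have $u\in W^{2,q}(U_3)$, and for $x,x'\in B_3$,
\[
\e|\nabla u(x)|\le C,\qquad\e|\nabla u(x)-\nabla u(x')|\le C\big(|x-x'|/\e\big)^\beta.
\]
\end{lemm}

\begin{proof}
Apply \eqref{scale} with $x\in B_3$ and $r=\e$. We obtain $\Delta\tilde u=W'(\tilde u)-\tilde v\cdot\nabla\tilde u$ in $U_2$, with $|\tilde u|\le c_0$ and $\|\tilde v\|_{L^q}\le\lambda_0$. Since $q>2$, testing with $\tilde u\phi^2$ for a cutoff $\phi$ bounds $\nabla\tilde u$ in $L^2_{loc}$.

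Suppose $\nabla\tilde u$ is bounded in $L^s_{loc}$ with $s\ge2$. The interior estimates for the Laplacian \cite[Chapter 9]{GT} then bound $\tilde u$ in $W^{2,t}_{loc}$, where $\frac1t=\frac1s+\frac1q<1$. If $t<n$, the Sobolev inequality lowers $\frac1s$ by the fixed amount $\frac1n-\frac1q$, and if $t=n$ it allows any finite $s$. After finitely many steps $t>n$, so we may take $s=\infty$. One more step bounds $\tilde u$ in $W^{2,q}(U_1)\subset C^{1,\beta}(B_1)$. Scaling back proves the lemma.
\end{proof}

The right-hand side of \eqref{pde} is thus bounded by $C|v|$ on $B_3$. Theorem \ref{disc}, which is proved at the end of this section, gives $\|\xi_+\|_{L^q(B_2)}\le C$. By H\"older's inequality,
\begin{equation}\label{xiplus}
\frac1{r^n}\int_{B_r(x)}\xi_+\le Cr^{\beta-1}\qquad\text{whenever }B_r(x)\subset B_2.
\end{equation}

Define the stress tensor and the density ratio by
\[
T:=eI-\e\nabla u\otimes\nabla u,\qquad E(r,x):=\frac1{r^{n-1}}\int_{B_r(x)\cap B_3}e.
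\]

\begin{lemm}\label{stress}
In $U_3$ we have
\begin{equation}\label{divT}
\Div T=\e(v\cdot\nabla u)\nabla u,
\end{equation}
and for $B_r(x)\subset U_3$,
\begin{equation}\label{dE}
\frac d{dr}E(r,x)\ge-\frac1{r^n}\int_{B_r(x)}\xi-\frac2{r^{n-1}}\int_{B_r(x)}|v|e.
\end{equation}
\end{lemm}

\begin{proof}
By Lemma \ref{reg}, $T\in W^{1,q}(U_3)$, and differentiation gives $\Div T=(-\e\Delta u+W'(u)/\e)\nabla u$. This is \eqref{divT}. Note that $T\le eI$ and $\operatorname{tr}T=(n-1)e-\xi$. The divergence theorem for the field $y\mapsto T(y)(y-x)$ therefore gives
\[
r\int_{\partial B_r(x)}e\ge\int_{B_r(x)}\Big((n-1)e-\xi+\e(v\cdot\nabla u)\big((y-x)\cdot\nabla u\big)\Big).
\]
Divide by $r^n$ and use $\e|\nabla u|^2\le2e$.
\end{proof}

The last term of \eqref{dE} is handled by the Meyers--Ziemer inequality.

\begin{theo}[{\cite[Theorem 5.12.4]{Z}}]
Let $\omega$ be a Radon measure on $\R^n$ with $K(\omega):=\sup_{x,r}r^{1-n}\omega(B_r(x))<\infty$. Then $\int|\phi|\,d\omega\le c(n)K(\omega)\int|\nabla\phi|\,dx$ for every compactly supported Lipschitz function $\phi$.
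\end{theo}

For compactly supported $h\in W^{1,p}(\R^n;\R^n)$, it follows that
\begin{equation}\label{trace}
\int|h|^s\,d\omega\le c(n)sK(\omega)\int|h|^{s-1}|\nabla h|\,dx,\qquad1\le s\le p^\sharp.
\end{equation}
Indeed, for smooth $h$ take $\phi=|h|^s$. In general, mollify $h$. Fatou's lemma applies on the left because $\omega$ vanishes on $\HH$-null sets. The right side converges because $(s-1)\frac p{p-1}\le q$.

\begin{theo}\label{mono}
For $x\in B_1$ and $r>0$ we have $E(r,x)\le C$. Moreover, for $0<r_1<r_2\le1/4$,
\begin{equation}\label{monof}
E(r_1,x)+\int_{r_1}^{r_2}\frac{dr}{r^n}\int_{B_r(x)}|\xi|\le E(r_2,x)+Cr_2^\beta.
\end{equation}
\end{theo}

\begin{proof}
Let $d(x):=2-|x|$ and
\[
E_1:=\sup_{x\in U_2,\ r>0}d(x)^{n-1}E(r,x).
\]
This is finite because $e$ is bounded on $B_3$. Let $x\in U_2$, $r\le d(x)/4$ and $\omega:=e\,\mathcal L^n\res B_{2r}(x)$. A ball that meets $B_{2r}(x)$ at a point $y$ lies in the ball of twice its radius about $y$, and $d(y)\ge d(x)/2$. Hence $K(\omega)\le4^{n-1}d(x)^{1-n}E_1$. Applying \eqref{trace} with $s=1$ to $v$ times a cutoff, we get
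\[
\int_{B_r(x)}|v|e\le CK(\omega)\int_{B_{2r}(x)}\Big(\frac{|v|}r+|\nabla v|\Big)\le Cd(x)^{1-n}E_1\,r^{n-2+\beta}.
\]
Insert this and \eqref{xiplus} into \eqref{dE}, and write $-\xi=|\xi|-2\xi_+$. For $r\le d(x)/4$ we obtain
\begin{equation}\label{dE2}
\frac d{dr}E(r,x)\ge\frac1{r^n}\int_{B_r(x)}|\xi|-C\big(1+d(x)^{1-n}E_1\big)r^{\beta-1}.
\end{equation}

Let $0<\tau\le1/4$. If $r\ge\tau d(x)$, then $d(x)^{n-1}E(r,x)\le\tau^{1-n}E_0$. If $r<\tau d(x)$, integrate \eqref{dE2} from $r$ to $\tau d(x)$. Taking the supremum over $x$ and $r$ gives
\[
E_1\le\tau^{1-n}E_0+C\tau^\beta(1+E_1).
\]
Choosing $\tau$ with $C\tau^\beta\le1/2$ shows that $E_1\le C$. Now \eqref{monof} follows by integrating \eqref{dE2}.
\end{proof}

\begin{theo}\label{lower}
For $0<b<1$ there are $c_b,r_b>0$, depending only on $b$ and the data, with the following property. If $x\in B_1$, $\big||u(x)|-1\big|\ge b$ and $\e<r\le r_b$, then $E(r,x)\ge c_b$.
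\end{theo}

\begin{proof}
By Lemma \ref{reg}, $\big||u|-1\big|\ge b/2$ on $B_{b\e/C}(x)$. Thus $W(u)$ has a positive lower bound on this ball, and $E(\e,x)\ge2c_b$ for some $c_b>0$. Apply \eqref{monof} with $r_1=\e$, $r_2=r$, and choose $r_b\le1/4$ with $Cr_b^\beta\le c_b$.
\end{proof}

It remains to prove the discrepancy estimate. Its proof uses nothing from the preceding part of this section.

\begin{proof}[Proof of Theorem \ref{disc}]
Here $C$ depends only on $q$, $c_0$ and $W$. By scaling we may take $\e=1$, so that $\Delta u=W'(u)-f$. We may also take $u$ smooth. Indeed, under mollification of $u$ the corresponding functions $f$ converge in $L^q_{loc}$, and Fatou's lemma applies to the left side. Put
\[
F:=\phi^2|f|+|\nabla\phi|^2,\qquad z:=(|u|-1)_+.
\]

\emph{Step 1: the set $\{|u|>1\}$.} Test the equation with $\operatorname{sgn}(u)z^{q-1}\phi^{2q}$. By \eqref{convex},
\[
\int\big((q-1)z^{q-2}|\nabla z|^2+\kappa z^q\big)\phi^{2q}\le\int z^{q-1}\big(|f|\phi^{2q}+2q\phi^{2q-1}|\nabla z||\nabla\phi|\big).
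\]
Young's inequality and $z\le c_0$ give $\int(\phi^2z)^q\le C\int(\phi^2z)^{q-1}F$. Hence
\begin{equation}\label{over}
\|\phi^2z\|_{L^q}\le C\|F\|_{L^q}.
\end{equation}
We also note that, by (a) and (b),
\begin{equation}\label{sign}
(u-\gamma)W'(u)\le Cz.
\end{equation}

\emph{Step 2: a vector field.} On the open set $\mathcal O:=\{\xi>0\}$ we have
\begin{equation}\label{half}
0<\frac{\xi}{|\nabla u|^2}\le\frac12,
\end{equation}
since $W\ge0$. On $\mathcal O$ define $\nu:=\nabla u/|\nabla u|$, $A:=\nabla^2u$ and $Y:=A\nu-(\Delta u)\nu$. Then
\begin{align}
\nabla\xi&=|\nabla u|\,(Y-f\nu),\label{id1}\\
|\nabla u|^2\Div\frac{Y}{|\nabla u|}&=|A|^2-(\Delta u)^2-2Y\cdot A\nu=|A|^2-|A\nu|^2-|Y|^2,\label{id2}\\
|\nabla u|^2\Div\frac{\nu}{|\nabla u|}&=\Delta u-2\nu\cdot A\nu=f-W'(u)-2Y\cdot\nu.\label{id3}
\end{align}
In the last two lines we used $\nabla|\nabla u|^{-2}=-2|\nabla u|^{-3}A\nu$, together with
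\[
\Div\big(A\nabla u-(\Delta u)\nabla u\big)=|A|^2-(\Delta u)^2,\qquad(\Delta u)^2=|A\nu-Y|^2.
\]
Consider the fields
\[
Z_1:=\xi^{q-1}\frac{Y}{|\nabla u|},\qquad Z_2:=\xi^q(u-\gamma)\frac{\nu}{|\nabla u|}.
\]
From \eqref{half}, \eqref{id1}, \eqref{id2} and $|A\nu|\le|A|$ we get
\[
\Div Z_1\ge\xi^{q-2}\Big((q-1)\big(|Y|^2-|f||Y|\big)-\tfrac12|Y|^2\Big)\ge\xi^{q-2}\Big(\tfrac14|Y|^2-Cf^2\Big).
\]
From \eqref{id1} and \eqref{id3}, and then \eqref{sign} and \eqref{half}, we get
\begin{align*}
\Div Z_2&=\xi^q+(u-\gamma)\xi^{q-1}\Big(q(Y\cdot\nu-f)+\frac{\xi}{|\nabla u|^2}\big(f-W'(u)-2Y\cdot\nu\big)\Big)\\
&\ge\xi^q-C\xi^{q-1}(|Y|+|f|+z)\\
&\ge\xi^{q-2}\Big(\tfrac12\xi^2-C(|Y|^2+f^2+z^2)\Big).
\end{align*}
So for a large constant $M=M(q,c_0,W)$, the field $Z:=MZ_1+2Z_2$ satisfies
\begin{equation}\label{Z}
\Div Z\ge\xi^{q-2}\big(\xi^2+|Y|^2-C(f^2+z^2)\big),\qquad|Z|\le C\xi^{q-\frac32}(\xi+|Y|).
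\end{equation}

\emph{Step 3: integration.} Extend $Z$ by zero outside $\mathcal O$. The extension is continuous by \eqref{Z}. On the part of $\mathcal O$ in a compact subset of $\Omega$, we have $\nabla\xi=O(|\nabla u|)$, while the gradients of $Y/|\nabla u|$ and $\nu/|\nabla u|$ are $O(|\nabla u|^{-2})$. By \eqref{half} and $q\geq2$, $\nabla Z$ is bounded there. Hence $Z$ is locally Lipschitz in $\Omega$, and $\nabla Z=0$ a.e.\ outside $\mathcal O$.

Multiplying \eqref{Z} by $\phi^{2q}$ and integrating by parts, we find
\begin{align*}
\int_{\mathcal O}\phi^{2q}\xi^{q-2}(\xi^2+|Y|^2)\le{}&C\int_{\mathcal O}\phi^{2q}\xi^{q-2}(f^2+z^2)\\
&+C\int_{\mathcal O}\phi^{2q-1}|\nabla\phi|\,\xi^{q-\frac32}(\xi+|Y|).
\end{align*}
Write $\Psi:=\phi^2\xi_+$. By Young's inequality, the last term is at most half of the left side plus $C\int\Psi^{q-1}|\nabla\phi|^2$. H\"older's inequality and \eqref{over} now give
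\[
\|\Psi\|_{L^q}^q\le C\|\Psi\|_{L^q}^{q-2}\|F\|_{L^q}^2+C\|\Psi\|_{L^q}^{q-1}\|F\|_{L^q}.
\]
Therefore $\|\Psi\|_{L^q}\le C\|F\|_{L^q}$.
\end{proof}

\section{Rectifiability and integrality of the limit}

We return to the sequence of Theorem \ref{main}. Let $\Omega_d:=\{x\in\Omega:\dist(x,\partial\Omega)>d\}$. For large $i$, the results of Section 3 apply after rescaling to every ball $U_d(x)$ with $x\in\Omega_d$, with constants depending only on the data and $d$.

Pass to a subsequence such that $\mu_i\to\mu$. We shall see that $\mu=\|V\|$ for every such subsequence, so this extraction is in fact unnecessary.

The first lemma says that little energy lies near the wells. Estimates of this kind appear in \cite{Ch,HT}.

\begin{lemm}\label{tail}
For $0<b\le1-\alpha$ and nonnegative $\phi\in C^1_c(\Omega)$, as $i\to\infty$,
\[
\int_{\{|u_i|\ge1-b\}}\phi\,e_i\le C(W)\,b\int_{\{|u_i|<1-b\}}\phi\,e_i+o(1).
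\]
\end{lemm}

\begin{proof}
Let $\zeta$ be the continuous function with $\zeta(s)=s\mp1$ for $\pm s\ge1-b$ and $\zeta(\gamma)=0$ that is affine on the two remaining intervals. Testing \eqref{pde} with $\phi\,\zeta(u_i)$ gives
\[
\int\phi\Big(\e_i\zeta'(u_i)|\nabla u_i|^2+\frac{\zeta(u_i)W'(u_i)}{\e_i}\Big)=\int\e_i\zeta(u_i)\nabla u_i\cdot(\phi v_i-\nabla\phi).
\]
The right side is $O(\sqrt{\e_i})$ by the Cauchy--Schwarz inequality and \eqref{bounds}. On $\{|u_i|\ge1-b\}$, the bracket is at least $e_i$ a.e., by \eqref{convex}. On $(-1+b,1-b)$ we have $\zeta W'\ge0$ and $|\zeta'|\le b/(\alpha-|\gamma|)$. So on $\{|u_i|<1-b\}$ the bracket is at least $-C(W)be_i$.
\end{proof}

\begin{theo}\label{dens}
For $d>0$ there are $D_1,D_2>0$ and $r_0\in(0,d/4)$, depending only on the data and $d$, such that
\begin{gather}
K(\mu\res\Omega_d)\le D_2,\qquad K(\mu_i\res\Omega_d)\le D_2\quad\text{for large }i,\label{up}\\
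\mu(B_r(x))\ge D_1r^{n-1}\qquad\text{for }x\in\Omega_d\cap\spt\mu,\ r\le r_0.\label{low}
\end{gather}
Moreover, $|u_i|\to1$ locally uniformly in $\Omega\setminus\spt\mu$.
\end{theo}

\begin{proof}
For \eqref{up} it suffices, after doubling the radius, to consider balls centered in $\Omega_d$. Theorem \ref{mono} covers radii up to $d/2$, and the energy bound covers larger ones. The bound passes to the limit $\mu$.

Suppose that $x_i\to x\in\Omega_d$ and $\big||u_i(x_i)|-1\big|\ge b$ along a subsequence. Along it, Theorem \ref{lower} gives
\[
\mu(B_r(x))\ge\limsup_i\mu_i(B_{r/2}(x_i))\ge c\,r^{n-1}\qquad\text{for }r\le c,
\]
where $c>0$ depends only on the data, $d$ and $b$. In particular $x\in\spt\mu$, which proves the last assertion.

Conversely, every $x\in\spt\mu$ is the limit of points $x_i$ with $|u_i(x_i)|<\alpha$. Otherwise $|u_i|\ge\alpha$ on a fixed ball about $x$ for infinitely many $i$, and Lemma \ref{tail} with $b=1-\alpha$ shows that $\mu$ vanishes near $x$. The last display with $b=1-\alpha$ now gives \eqref{low}.
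\end{proof}

\begin{theo}\label{equi}
$\xi_i\to0$ in $L^1_{loc}(\Omega)$.
\end{theo}

\begin{proof}
Let $\eta\le\sigma\mu$ be a subsequential limit of the measures $|\xi_i|\mathcal L^n$. By Theorem \ref{mono} and Fatou's lemma, $r^{-n}\eta(B_r(x))$ is integrable near $r=0$ for every $x\in\Omega$. Hence $\liminf_{r\to0}r^{1-n}\eta(B_r(x))=0$. By \eqref{low},
\[
\liminf_{r\to0}\frac{\eta(B_r(x))}{\mu(B_r(x))}=0\qquad\text{for all }x\in\spt\mu.
\]
The differentiation theorem for Radon measures gives $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1), (2), (5) and (6)]
Since $e_i=|\xi_i|$ on $\{\nabla u_i=0\}$, Theorem \ref{equi} gives $\|V\|=\mu$. The quantities $\e_i|\nabla u_i|^2/2$ and $W(u_i)/\e_i$, and hence their geometric mean $|\nabla w_i|$, lie within $|\xi_i|/2$ of $e_i/2$. This proves (1).

On a closed ball in $\Omega\setminus\Gamma$ we have $|u_i|\to1$ uniformly. For large $i$ the continuous function $u_i$ has one sign there. This sign is eventually independent of $i$, because $u_i\to u$ a.e. Thus $u$ is locally constant in $\Omega\setminus\Gamma$, and (2) follows.

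Next let $g\in C^1_c(\Omega;\R^n)$. The stress tensor of $u_i$ equals $\e_i|\nabla u_i|^2(I-\nu_i\otimes\nu_i)-\xi_iI$, and $\e_i|\nabla u_i|^2=e_i+\xi_i$. So Theorem \ref{equi} and \eqref{divT} give
\[
\delta V(g)=-\lim_{i\to\infty}\frac1\sigma\int\e_i(v_i\cdot\nabla u_i)(g\cdot\nabla u_i).
\]
If $v_i$ is replaced by a fixed mollification $\tilde v$ of $v$, the right side becomes $-\int S^\perp(\tilde v)\cdot g\,dV$. To bound the error, take a cutoff $\phi$ equal to $1$ on $\spt g$ and put $h_i:=\phi(v_i-\tilde v)$. By H\"older's inequality, \eqref{up}, and \eqref{trace} with $s=p$,
\[
\Big(\int|h_i|\,d\mu_i\Big)^p\le C\int|h_i|^p\,d\mu_i\le C\|h_i\|_{L^p}^{p-1}\|\nabla h_i\|_{L^p}\le C\|h_i\|_{L^p}^{p-1},
\]
with $C$ independent of $i$ and $\tilde v$. By Rellich's theorem the right side tends to $C\|\phi(v-\tilde v)\|_{L^p}^{p-1}$. The same estimate holds with $v,\mu$ in place of $v_i,\mu_i$. Letting $\tilde v\to v$, we conclude that
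\begin{equation}\label{fv}
\delta V(g)=-\int S^\perp(v(x))\cdot g(x)\,dV(x,S).
\end{equation}

Allard's rectifiability theorem \cite[5.5(1)]{A72} states that a varifold is rectifiable if its first variation is a Radon measure and its weight has positive $(n-1)$-dimensional upper density almost everywhere. It applies to $V$ by \eqref{fv} and \eqref{low}. By \eqref{up} and \eqref{low}, the measures $\mu$ and $\HH\res\Gamma$ are locally comparable \cite[Theorem 3.2]{Si}. Hence $\Gamma$ is countably rectifiable, $\mu=\theta\HH\res\Gamma$ with $\theta>0$, and $S=T_x\Gamma$ for $V$-a.e.\ $(x,S)$. Now \eqref{fv} is (5).

The first inequality in (6) follows from (5). For the second, let $d:=\frac12\dist(\tilde\Omega,\partial\Omega)$ and choose a maximal $r_0$-separated set $\{x_j\}\subset\Gamma\cap\tilde\Omega$. The balls $B_{r_0}(x_j)$ cover $\Gamma\cap\tilde\Omega$. Their number is bounded in terms of the data and $d$, by \eqref{low} applied to the disjoint balls $B_{r_0/3}(x_j)$. Take a standard cutoff $\phi_j$ supported in $B_{2r_0}(x_j)\subset\Omega_{d/2}$ and equal to $1$ on $B_{r_0}(x_j)$. Then \eqref{trace} and \eqref{up} give
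\[
\int_{B_{r_0}(x_j)}|v|^{p^\sharp}\,d\mu\le C\|\phi_jv\|_{L^q}^{p^\sharp-1}\|\nabla(\phi_jv)\|_{L^p}\le C,
\]
with $C$ depending only on the data and $d$. Summing over $j$ proves (6).
\end{proof}

For integrality we need the following form of the constancy lemma of \cite{A86}; compare \cite{DDG}.

\begin{lemm}\label{const}
Let $B'\subset\R^{n-1}$ be an open ball. Suppose that functions $m_i\in L^1(B')$, matrix fields $X_i\in L^2(B')$ and vector fields $h_i\in L^1(B')$ satisfy
\[
\nabla m_i=\Div X_i+h_i\quad\text{in }B',\qquad\|X_i\|_{L^1}+\|h_i\|_{L^1}\to0.
\]
If $m_i$ converges to a constant $m$ as distributions, then $m_i\to m$ in measure.
\end{lemm}

\begin{proof}
Extend $X_i$ and $h_i$ by zero. Let $G$ be the fundamental solution of the Laplacian on $\R^{n-1}$, and put
\[
a_i:=\Div\Div(G*X_i),\qquad b_i:=\Div(G*h_i).
\]
Since $G$ and $\nabla G$ are locally integrable, $a_i\to0$ as distributions and $b_i\to0$ in $L^1(B')$. The Calder\'on--Zygmund estimates \cite[Section 9.4]{GT} give $a_i\in L^2$ and
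\[
\mathcal L^{n-1}(\{|a_i|>t\})\le c(n)\,t^{-1}\|X_i\|_{L^1}\qquad\text{for }t>0.
\]
(For $n=2$ we simply have $a_i=X_i$.) Hence $a_i+b_i\to0$ in measure. The functions $m_i-a_i-b_i$ are harmonic in $B'$ and converge to $m$ as distributions. By the mean value property they converge pointwise, and so in measure.
\end{proof}

\begin{lemm}\label{flat}
In the setting of Theorem \ref{main}, suppose that $\Omega=U_2$, that $v_i\to0$ strongly in $W^{1,p}$, and that $V$ is the plane $\{x_n=0\}$ with constant density $\theta>0$. Let $u^\pm\in\{-1,1\}$ be the value of $u$ on $\{\pm x_n>0\}$. Then $\theta$ is an integer, $u^+u^-=(-1)^\theta$, and $u_i$ has a zero for all large $i$.
\end{lemm}

\begin{proof}
Write $x=(y,t)\in\R^{n-1}\times\R$. Let $B'$ be the open unit ball of $\R^{n-1}$ and $Q:=B'\times(-1,1)\subset\subset U_2$. Theorem \ref{equi} and the convergence of $V_i$ to a horizontal plane give
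\begin{equation}\label{tilt}
\int_Q\rho_i\to0,\qquad\text{where }\rho_i:=|\xi_i|+\e_i|\nabla_yu_i|^2.
\end{equation}

\emph{Step 1: the energy on vertical lines.} Take $\chi\in C_c^\infty((-1,1);[0,1])$ equal to $1$ near $0$. The functions $m_i(y):=\int e_i(y,t)\chi(t)\,dt$ converge to $\sigma\theta$ as distributions on $B'$. Integrating the horizontal components of \eqref{divT} against $\chi(t)$ gives $\nabla m_i=\Div X_i+h_i$, where
\[
X_i=\int\e_i\nabla_yu_i\otimes\nabla_yu_i\,\chi\,dt,\qquad
h_i=\int\e_i\big(\chi\,v_i\cdot\nabla u_i-\chi'\,\partial_tu_i\big)\nabla_yu_i\,dt.
\]
Each $X_i$ is bounded by Lemma \ref{reg}, and $X_i\to0$ in $L^1(B')$ by \eqref{tilt}. The first term of $h_i$ tends to $0$ in $L^1(B')$ because $\int_Q|v_i|e_i\to0$, by \eqref{trace} and \eqref{up}. So does the second, by \eqref{tilt} and the Cauchy--Schwarz inequality. Lemma \ref{const} applies. Since also $\int_Q(1-\chi)e_i\to0$, we obtain
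\begin{equation}\label{lines}
\int_{-1}^1e_i(\cdot,t)\,dt\to\sigma\theta\qquad\text{in measure on }B'.
\end{equation}

\emph{Step 2: the choice of a line.} Fix $0<b\le1-\alpha$. Constants $C$ below are independent of $b$ and $i$. By Lemma \ref{tail}, the energy in $Q\cap\{|u_i|\ge1-b\}$ is at most $Cb$ for large $i$. By Chebyshev's inequality, the same bound with a larger $C$ holds on the segment $\{y\}\times[-1,1]$ for all $y$ in a set of at least half the measure of $B'$. By \eqref{tilt} and \eqref{lines}, we can therefore choose $y_i\in B'$ such that, on $\{y_i\}\times[-1,1]$,
\begin{equation}\label{good}
\int e_i\,dt\to\sigma\theta,\qquad\int\rho_i\,dt\to0,\qquad\int_{\{|u_i|\ge1-b\}}e_i\,dt\le Cb.
\end{equation}
Put $\varphi_i(t):=u_i(y_i,t)$. By Theorem \ref{main} (2), $\varphi_i(\pm1)\to u^\pm$. The definition of $\rho_i$ and the inequality $(\sqrt s-\sqrt{s'})^2\le|s-s'|$ give
\begin{equation}\label{oned}
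\Big|\frac{\e_i|\varphi_i'|^2}2-\frac{W(\varphi_i)}{\e_i}\Big|\le\rho_i,\qquad0\le e_i-\sqrt{2W(\varphi_i)}\,|\varphi_i'|\le\rho_i.
\end{equation}

\emph{Step 3: counting transitions.} We claim that for large $i$, $\varphi_i'\ne0$ wherever $|\varphi_i|\le1-b$. Suppose that $\varphi_i'(t_0)=0$ and $|\varphi_i(t_0)|\le1-b$. By Lemma \ref{reg}, for $|t-t_0|\le\delta\e_i$ we have
\[
\e_i|\varphi_i'(t)|\le C\delta^\beta,\qquad|\varphi_i(t)|\le1-b+C\delta.
\]
If $\delta$ is small, depending on $b$ but not on $i$, then \eqref{oned} gives $\rho_i\ge c/\e_i$ at these points, where $c:=\frac12\min_{|s|\le1-b/2}W(s)>0$. Thus $\int\rho_i\,dt\ge c\delta$, which \eqref{good} excludes for large $i$.

Consequently $\{|\varphi_i|<1-b\}$ consists of finitely many intervals, say $N_i$, each mapped monotonically onto $(-1+b,1-b)$. It follows that $u^+u^-=(-1)^{N_i}$ and
\[
\int_{\{|\varphi_i|<1-b\}}\sqrt{2W(\varphi_i)}\,|\varphi_i'|\,dt=N_i\sigma_b,\qquad\sigma_b:=\int_{-1+b}^{1-b}\sqrt{2W}.
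\]
By \eqref{good} and \eqref{oned}, $\limsup_i|N_i\sigma_b-\sigma\theta|\le Cb$. Hence
\[
\limsup_{i\to\infty}|N_i-\theta|\le\frac{Cb+\theta(\sigma-\sigma_b)}{\sigma_b}.
\]
The right side tends to $0$ with $b$, so $\theta$ is an integer. For a small fixed $b$ we then have $N_i=\theta\ge1$ for all large $i$, which gives the other two assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3) and (4)]
By rectifiability, for $\HH$-a.e.\ $x\in\Gamma$ the measures $r^{1-n}\mu(x+r\,\cdot)$ converge to $\theta(x)\HH\res T_x\Gamma$ as $r\to0$, with $0<\theta(x)<\infty$ \cite[Theorem 11.6]{Si}. Fix such a point, rotate so that $T_x\Gamma=\{x_n=0\}$, and let $r_j\to0$.

Let $(\tilde u_j,\tilde v_j,\tilde\e_j)$ be the rescaling \eqref{scale} of $(u_{i_j},v_{i_j},\e_{i_j})$ with $r=r_j$, and let $\tilde\mu_j$ be its normalized energy measure. If $i_j$ increases fast enough, then
\[
\tilde\e_j\to0,\qquad\tilde\mu_j\to\theta(x)\HH\res T_x\Gamma\ \text{ in }U_3,\qquad\|\tilde u_j-u(x+r_j\,\cdot)\|_{L^1(U_2)}\to0.
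\]
The norms of $\tilde v_j$ in \eqref{bounds} are at most $r_j^\beta\lambda_0\to0$. So the rescaled sequence satisfies the assumptions of Section 2 in $U_2$, and we pass to a subsequence as in Theorem \ref{main}. By what has been proved, its limit varifold is rectifiable with weight $\theta(x)\HH\res T_x\Gamma$. It is therefore the plane $T_x\Gamma$ with density $\theta(x)$, and Lemma \ref{flat} applies.

Thus $\theta(x)$ is an integer. Moreover, the volume fraction of $\{u=1\}$ in $B_{r_j}(x)$ tends to $1/2$ if $\theta(x)$ is odd, and to $0$ or $1$ if $\theta(x)$ is even. A set of finite perimeter has density $1/2$ on its reduced boundary, and density $0$ or $1$ at $\HH$-a.e.\ other point \cite[Theorem 3.61]{AFP}. Since $\partial^*\{u=1\}\subset\Gamma$, this proves (4).

Finally, let $U\subset\Omega$ be an open ball that meets $\Gamma$. Then $u_i$ has a zero in $U$ for all large $i$. If not, we carry out the above blow-up at a point of $\Gamma\cap U$, which is possible because $\mu(U)>0$, using only indices for which $u_i$ has no zero in $U$. This contradicts Lemma \ref{flat}.

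Now let $\tilde\Omega\subset\subset\Omega$ and $\delta>0$. By a finite covering, for large $i$ every point of $\Gamma\cap\tilde\Omega$ is within distance $\delta$ of $\{u_i=0\}\subset\{|u_i|\le1-b\}$. By (2), for large $i$ every point of $\{|u_i|\le1-b\}\cap\tilde\Omega$ is within distance $\delta$ of $\Gamma$. This proves (3).
\end{proof}

\section{Concluding remarks}

Theorem \ref{disc} contains Modica's inequality \cite{M85} for the potentials considered here. If $u$ is a bounded entire solution with $f=0$ and $\e=1$, the theorem gives $\|\xi_+\|_{L^q(B_R)}\le CR^{\frac nq-2}$. Taking $q>n$ and $R\to\infty$ shows that $\xi\le0$.

The theorem does not use the special form of the advection term. For uniformly bounded $u$ and a chemical potential bounded in $W^{1,p}$, as in \cite{T05}, it gives \eqref{xiplus} directly. Under the bound $\|f\|_{L^2}^2\le C\e$ studied in \cite{RS}, and again for uniformly bounded $u$, it gives $\xi_+=O(\sqrt\e)$ in $L^2_{loc}$ in every dimension. We do not claim integrality under that hypothesis, since our density estimates require $q>n$.

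\end{document}
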